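# Area law at every measurement rate for a locally monitored $\mathbb Z_2$ lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the $1+1$D $\mathbb Z_2$ gauge theory has no measurement-induced phase transition when its electric flux or particle-antiparticle density is monitored in the no-click limit. We prove this for both observables and every measurement rate $\gamma>0$, at $m/g=1$ and coupling $0<x\le1/2$. The effective Hamiltonian has a decay gap of at least $0.8\gamma$ for every lattice size. The late-time entanglement entropy stays below $0.28$ and converges exponentially with the lattice size, uniformly in $\gamma$. We also obtain its leading term in closed form. The proof reaches weak monitoring through a maximum principle in the complex couplings.

## 1. Introduction

Monitoring a many-body system can change how its entanglement scales with size. Such measurement-induced phase transitions (MIPTs) were found in random circuits [1]. They also occur in the no-click limit, where the evolution is generated by a non-Hermitian Hamiltonian [2–4]. Ara et al. [5] asked whether this happens in the $\mathbb Z_2$ gauge theory with staggered fermions. Their tensor network study, centred on $x=0.5$ and $m/g=1$, found a late-time entropy independent of system size. The companion paper [6] reaches 256 sites. Both limit their conclusion to the rates, times and sizes simulated, which leaves room for a transition at small $\gamma$.

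Convergent expansions for weakly coupled lattice systems are well established [7–9], including for non-self-adjoint perturbations [10]. They construct an isolated eigenvalue near the vacuum energy. The late-time state, however, belongs to the eigenvalue with the largest *imaginary* part. A direct perturbative comparison of imaginary parts needs hopping that is small compared with $\gamma$. Monitoring the particle density raises a further difficulty, because it does not directly damp the interior of a flux string.

In this work we prove the absence of a transition for all $\gamma>0$ and all sizes, in a range of couplings that includes $x=0.5$. We place the effective Hamiltonian inside a holomorphic family. On one part of the boundary of this family the evolution is unitary. On the rest, damping dominates hopping and can be estimated directly. The maximum principle then gives a decay rate in the interior, in the spirit of Stein's interpolation of analytic families [11].

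## 2. Theoretical and analytical frameworks

### 2.1 The $1+1$D $\mathbb Z_2$ gauge theory in brief

On an open chain of $L$ sites, the Hamiltonian of [5, 6] is

$$H_0=x\sum_{i=0}^{L-2}\big(\sigma_i^+\tau^X_{i,i+1}\sigma^-_{i+1}+\text{h.c.}\big)+\mu\sum_{i=0}^{L-1}(-1)^i\sigma^Z_i+\sum_{i=0}^{L-2}\tau^Z_{i,i+1},\qquad \mu=2\frac mg\sqrt x .$$

The strong coupling vacuum $\Omega$ has odd sites up, even sites down and all links down. We work in the gauge-invariant sector with no boundary flux.

A basis state is specified by the set $I$ of sites that differ from $\Omega$. This set has even size $2K$. Let link $j$ join sites $j-1$ and $j$. By the Gauss law, link $j$ carries flux exactly when an odd number of sites of $I$ lie to its left. Write $\operatorname{str}(I)$ for the set of these links, $N\ge K$ for their number, and $n_j$ for the projector onto flux at link $j$.

We represent $I$ by the ordered Grassmann monomial $\theta_I$. These monomials are orthonormal, and $\Omega=1$. The hopping term creates or removes a neighbouring pair through $b_j^\dagger=\theta_{j-1}\theta_j$ and $b_j=\partial_j\partial_{j-1}$. Up to a constant,

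$$H_0=w_0K+2N+x\sum_j(b_j^\dagger+b_j),\qquad w_0=4\mu .$$

### 2.2 Monitoring in the no-click limit

The state $\rho(t)$ is the normalized projector onto $e^{-itH_{\rm eff}}\Omega$, where $H_{\rm eff}=H_0-i\gamma H_1$. As in [6], $H_1=\sum\tau^Z$ for the electric flux and $H_1=\sum(-1)^i\sigma_i^Z$ for the particle-antiparticle density. Up to a constant, $H_{\rm eff}$ is the case $p=q=x$ of

$$H=\mathcal E+p\sum_jb_j^\dagger+q\sum_jb_j,\qquad \mathcal E=wK+hN,$$

with

$$(w,h)=(w_0,\,2-2i\gamma)\ \text{(flux)},\qquad (w,h)=(w_0-4i\gamma,\,2)\ \text{(density)}. \tag{1}$$

Let $S(L/2,t)$ be the von Neumann entropy across the central cut. On each side of the cut, the link spins are determined by the sites on that side. Removing the links therefore leaves the entropy unchanged, whichever side receives the cut link.

### 2.3 Analytical framework

For complex parameters put

$$y=pq,\qquad \omega=w+h,\qquad c=-p/\omega,\qquad \alpha^2=|y|/|\omega|^2 .$$

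Conjugation by $\lambda^K$ replaces $(p,q)$ by $(\lambda p,q/\lambda)$, so we may factor $y$ as convenient. The norm $\|f\|_1$ is the sum of the absolute coefficients of a polynomial $f$. It is submultiplicative and bounds the operator norm of multiplication by $f$.

We use the Kirkwood–Thomas ansatz [7] in its creation-operator form [8, 9]: $\psi=e^C$, with $C$ even and without constant term. Define

$$C_j=n_jC,\qquad Q(C)=\sum_j(\partial_jC)(\partial_{j-1}C),\qquad \mathcal D_C=\sum_i(\partial_{i+1}C-\partial_{i-1}C)\,\partial_i .$$

Terms outside the chain are zero. Note that $Q(C+D)=Q(C)+Q(D)+\mathcal D_CD$. The Leibniz rule, and the fact that $1-2n_j$ is an algebra automorphism, give

$$e^{-C}\sum_jb_j\,e^C=\sum_jb_j+\mathcal D_C+\sum_j(b_jC)+Q(C),\qquad e^{-C}n_je^C=\tfrac12(1-e^{-2C_j})+e^{-2C_j}n_j. \tag{2}$$

Hence $H\psi=E_0\psi$ is equivalent to

$$\mathcal EC+p\sum_jb_j^\dagger+q\sum_jb_jC+qQ(C)-\frac h2\sum_j\big(e^{-2C_j}-1+2C_j\big)=E_0, \tag{3}$$

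and in that case

$$\tilde H:=e^{-C}(H-E_0)e^C=\mathcal E+q\sum_jb_j+q\mathcal D_C+h\sum_j(e^{-2C_j}-1)n_j. \tag{4}$$

Split $C=P+R$, where $P=\sum_jc_jb_j^\dagger$ collects the neighbouring pairs, and put $R_j=n_jR$. Direct calculation gives

$$\begin{aligned}Q(P)&=\sum_j\big[c_{j-1}c_{j+1}\theta_{j-2}\theta_{j+1}-c_j(c_{j-1}+c_j+c_{j+1})b_j^\dagger\big],\\ \mathcal D_P\theta_i&=c_{i-1}\theta_{i-2}-(c_i+c_{i+1})\theta_i+c_{i+2}\theta_{i+2}.\end{aligned} \tag{5}$$

Equation (3) determines $C$ recursively as a power series in $p,q$. Every set $M$ that occurs has equally many even and odd sites. Each set in $R$ therefore has diameter $\ell\ge3$.

A *shape* is a set up to translation. Let $\bar R_M$ be the largest absolute coefficient in $R$ of a translate of $M$. Summing over shapes, define

$$\nu=1.07,\qquad W(M)=\frac\ell3\,\nu^{\ell-3},\qquad Z=\sum W\bar R,\qquad a=\max_j|c_j| .$$

Since $N\le\ell$ and $2K\le4\ell/3$, we have for each link $j$ and site $i$

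$$\sum_{M:\,j\in\operatorname{str}(M)}\nu^{\ell-3}|R_M|\le3Z,\qquad \sum_{M\ni i}\nu^{\ell-3}|R_M|\le4Z. \tag{6}$$

**Lemma 1.** *On the parameter set*

$$\operatorname{Re}(\omega\bar h)\ge0,\qquad \alpha^2<1/58,\qquad \alpha^2|h|<|\omega|/29, \tag{7}$$

*the series for $C$ and $E_0=q\sum_jc_j$ converge locally uniformly. If also $|c|\le1/8$, then for every $L$*

$$|c_j-c|\le4\alpha^2|c|,\qquad Z\le|q||c|^2\Lambda\le1.82\,\alpha^2|c|,\qquad \Lambda:=\max\Big\{\frac{1.82}{|w+3h|},\frac{12.4|c|}{|\omega|}\Big\}.$$

*Proof.* First normalize $|c|=1/8$, so that $|q|=8\alpha^2|\omega|\le0.138|\omega|$. By (7),

$$|\mathcal E|^2\ge|\omega|^2K^2+|h|^2(N-K)^2. \tag{8}$$

Put $Z'=\sum2KW\bar R$, and assume for now that

$$a\le1.07/8,\qquad Z\le\alpha^2/4,\qquad Z'\le\alpha^2. \tag{9}$$

We use (3) to bound $\sum|\mathcal E|W\bar R$. By (5), the term $qQ(P)$ contributes at most $|q|a^2$. Every other contribution contains a factor of $R$, and we charge it to the shape of that factor. The charges per unit of $W\bar R$ are as follows.

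- **The term $q\sum b_jR$.** It vanishes for $K=1$. Otherwise it does not increase $\ell$, and costs at most $2K|q|\le0.276|\omega|K$.

- **The term $q\mathcal D_PR$.** Each site gives four terms in (5). At most one of them increases $\ell$, by at most 2. The cost is at most $2K|q|a(3+\frac53\nu^2)\le0.182|\omega|K$.

- **The term $qQ(R)$.** Here $\ell\le\ell_1+\ell_2+1$, so $W\le\frac73\nu^4W_1W_2$. The cost is at most $2K|q|\cdot3.06Z'\le0.015|\omega|K$.

- **The exponential term.** Its summand equals
$$4c_jb_j^\dagger R_j+(1-2c_jb_j^\dagger)(e^{-2R_j}-1+2R_j).$$
The first part costs $2a|h|\le0.2675|h|$ for each flux link not touching $M$. There are at most $N-K$ such links, and $N-2$ when $K=1$. In the second part all factors span link $j$, so $W\le\sum_kW_k\prod_{k'\ne k}\nu^{\ell_{k'}-1}$. It costs at most $|h|N(1+2a)(e^{6\nu^2Z}-1)\le2.22\alpha^2|h|N$.

By (7), (8) and Cauchy–Schwarz, the total charge is at most

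$$\begin{aligned}0.197|\omega|+0.306|h|(N-1)&\le0.37|\mathcal E| &&(K=1),\\ 0.55|\omega|K+0.306|h|(N-K)&\le0.63|\mathcal E| &&(K\ge2).\end{aligned}$$

Consequently

$$0.63\sum_{K=1}|\mathcal E|W\bar R+\frac{0.37}{8|c|}\sum_{K\ge2}|\mathcal E|W\bar R\le1.145\,|q||c|^2. \tag{10}$$

This gives $Z\le0.23\alpha^2$ and $Z'\le0.78\alpha^2$.

Now take the $b_j^\dagger$ component of (3). A shape in $R$ can become a neighbouring pair in at most two ways: by removal of a pair if $K=2$, or by a hop if $K=1$. Hence

$$|c_j-c|/|c|\le64\alpha^2(3a^2+2Z+Z'^2)\le3.97\alpha^2 .$$

Thus all three bounds in (9) improve strictly.

To remove assumption (9), scale $p,q$ by $\tau\in[0,1]$ and replace each coefficient by the sum of the absolute values of its Taylor terms up to a fixed order. These majorants obey the same inequalities, are continuous in $\tau$, and vanish at $\tau=0$. They therefore satisfy (9) at $\tau=1$, for every order. This proves absolute convergence. It is locally uniform because (7) allows a slightly larger $|y|$.

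Rescaling multiplies the coefficient of $\theta_M$ by $\lambda^K$, which leaves (10) invariant. Finally, $|\mathcal E|\ge|w+3h|$ for $K=1$ and $|\mathcal E|\ge2|\omega|$ for $K\ge2$. This gives the stated bound on $Z$. ∎

Take $\psi$ in the normalization $p=q$, and let $\Pi=1-|\psi\rangle\langle\Omega|$. The kernel of this projection is $\mathbb C\psi$. Our aim is the estimate

$$\|\Pi e^{-it(H-E_0)}\|\le\beta^Le^{-\Gamma t}\qquad(t\ge0). \tag{11}$$

Here and below, $\beta$ is a constant independent of $L$ and $t$ whose value may change.

We will use the standard *column criterion*: if $\operatorname{Re}X_{II}+\sum_{J\ne I}|X_{JI}|\le-\Gamma$ for all $I$, then $\|e^{tX}\|_{1\to1}\le e^{-\Gamma t}$. It follows from $e^{tX}=\lim(1+tX/n)^n$. Since $\tilde H\Omega=0$ and $\Pi\psi=0$, the row and column $I=\emptyset$ can be dropped. Lemma 1 gives $\|C\|_1=O(L)$. Returning to the Hilbert norm and to $p=q$ therefore costs at most a factor

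$$\beta^L\max(|\lambda|,|\lambda|^{-1})^{L/2},\qquad \lambda^2=p/q. \tag{12}$$

## 3. Results: monitoring local observables at an arbitrary rate

**Theorem.** *Let $m/g=1$, $0<x\le1/2$ and $\gamma>0$, and let $L$ be even. Set $\Gamma=0.8\gamma$ for flux monitoring and $\Gamma=1.5\gamma$ for density monitoring. Let $\alpha=x/|w+h|$, with $w,h$ as in (1).*

1. ***Saturation.*** *$H_{\rm eff}$ has a simple eigenvalue $E_0$, and all other eigenvalues satisfy $\operatorname{Im}E\le\operatorname{Im}E_0-\Gamma$. Let $\rho_\infty$ be its normalized eigenstate and $S_\infty(L)$ the half-chain entropy of that state. Then*
$$\|\rho(t)-\rho_\infty\|_{\rm tr}+|S(L/2,t)-S_\infty(L)|\le\beta^Le^{-\Gamma t}.$$
*The constant $\beta=\beta(x,\gamma)$ stays bounded as $\gamma\to0$.*

2. ***Area law.*** *We have $S_\infty(L)\le4.2\alpha<0.28$, and*
$$S_\infty(L)=\alpha^2(1-\ln\alpha^2)+O(\alpha^3).$$

3. ***Size independence.*** *The limit $S_*=\lim_{L\to\infty}S_\infty(L)$ exists, and $|S_\infty(L)-S_*|=O(1.07^{-L/8})$.*

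*The implied constants in 2 and 3 are independent of $x$, $\gamma$ and $L$.*

We prove (11) for each observable and then deduce the three statements. Throughout, $w_0=8\sqrt x\le\sqrt{32}$ and $x^2\le w_0^2/128$.

### 3.1 Electric flux

Fix $w=w_0$ and let $h$ range over the quadrant $\operatorname{Re}h\ge0$, $\operatorname{Im}h\le0$. There $|h|\le|\omega|$ and $\alpha^2\le1/128$, so (7) holds. Choose $p=w_0/8$. Then $|c|\le1/8$, $|q|\le|\omega|/16$, $a\le0.129$ and $Z\le0.0018$.

At least $K$ flux links touch $I$, and $b_j^\dagger\theta_I=0$ on those links. So (4) and (6) give

$$\begin{aligned}\|(\tilde H-\mathcal E)\theta_I\|_1&\le|q|K\,[2+4(2a+4Z)]+|h|K(e^{6Z}-1)+|h|(N-K)(e^{2a+6Z}-1)\\&\le0.21|\omega|K+0.31|h|(N-K).\end{aligned} \tag{13}$$

Define a complex rescaling of time by

$$f(h)=h^{1/4}\omega^{-\kappa},\qquad \kappa=\frac{\arctan\gamma}{4\arctan\big(2\gamma/(w_0+2)\big)}.$$

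Concavity of $\arctan$ gives $0<\kappa\le(w_0+2)/8<1$. The function $f$ is positive for $h>0$ and also at the physical point $h=2-2i\gamma$. Consider

$$\Phi(h)=\Pi\exp\big[-itf(h)\,(H-E_0-0.4\,\omega)\big].$$

*On the real half-axis,* $H$ is Hermitian and $E_0$ is real. Thus $\|\Phi\|=\|\Pi\|\le\beta^L$.

*On the imaginary half-axis,* the arguments of $f\omega$ and $fh$ both lie in $[-5\pi/8,-\pi/8]$, and $\sin(\pi/8)>0.38$. Write $\mathcal E=\omega K+h(N-K)$. By (13), the column sums of $-if(\tilde H-0.4\omega)$ are at most

$$|f\omega|\,[0.21K-0.38(K-0.4)]+|fh|\,(0.31-0.38)(N-K)\le0\qquad(K\ge1).$$

Again $\|\Phi\|\le\beta^L$, because $\lambda$ in (12) is constant.

The function $\Phi$ is holomorphic in the quadrant, continuous on its closure, and of growth order at most $5/4$. The Phragmén–Lindelöf theorem extends a boundary bound to a quadrant whenever the order is below 2. Applied to matrix elements, it gives $\|\Phi\|\le\beta^L$ everywhere.

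At the physical point $\operatorname{Im}\omega=-2\gamma$. Rescaling $t$ gives (11) with $\Gamma=0.8\gamma$.

### 3.2 Particle-antiparticle density

Now $h=2$, and we write $s=-\operatorname{Im}w$. The interior of a string decays only through virtual pairs. At second order these change the string tension from $2$ to $2-F$, where

$$F=\frac y{w-2}-\frac y{w+2}.$$

The next lemma gives decay whenever $\operatorname{Im}F$ dominates the remaining errors per unit length of string.

**Lemma 2.** *Let $s>0$, $y\ne0$, $q=0.36s$ and $U=|y|^2/(s|w^2-4|^2)$. Assume (7) and*

$$44|y|\max\{|w-2|,|w+2|,4\}\le s|w^2-4|, \tag{14}$$

$$\operatorname{Im}F\ge U\big(104|w|+16|w-2|+46.2\Lambda|w-2|^2\big). \tag{15}$$

*Then $\|\Pi e^{-it(H-E_0)}\|$ is at most $e^{-0.38st}$ times the factor (12).*

*Proof.* Put $\delta_j=4c_j/(w-2)$ and $c_j'=c_j+\delta_j=c_j\frac{w+2}{w-2}$. By (14) and Lemma 1,

$$|c|\le0.0632,\qquad |c_j|,|c'_j|,|\delta_j|\le0.068,\qquad Z\le0.002,\qquad |F|\le1/11 .$$

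We dress the strings by using the basis

$$u_I=e^{D_I}\theta_I,\qquad D_I=\sum_{j\in\operatorname{str}(I)}\delta_jb_j^\dagger .$$

This change of basis is triangular and fixes $\Omega$. We have

$$e^{D_I}\theta_J=\prod_{j\in\operatorname{str}(I\triangle J)}(1\pm\delta_jb_j^\dagger)\,u_J,$$

and $b_j^\dagger u_J$ is either $u_{J\cup\{j-1,j\}}$ or zero. So the $\ell^1$ norm of $e^{D_I}\theta_J$ in the new basis is at most $\nu^n$, where $n$ counts the links of $\operatorname{str}(I\triangle J)$ that do not touch $J$.

In particular, adding a neighbouring pair to $I$ costs a factor 1, and adding a set of diameter $\ell\ge3$ costs at most $\nu^{\ell-2}$. The change of basis and its inverse have norm at most $\nu^L$.

For $j\in\operatorname{str}(I)$ we have $n_ju_I=(1-\delta_jb_j^\dagger)u_I$, and otherwise $n_ju_I=0$. Put $P_I=P+D_I$. From (2) and (4),

$$\begin{aligned}\tilde Hu_I=e^{D_I}\Big\{&wK+2N+q\sum_{j\in\operatorname{str}(I)}\delta_j+q\sum_jb_j+q\mathcal D_{P_I}+q\mathcal D_R+q[Q(P_I)-Q(P)]\\&+q(\mathcal D_RD_I)+2\sum_{j\in\operatorname{str}(I)}[1-(c_j+c_j')b_j^\dagger](e^{-2R_j}-1)\Big\}\theta_I .\end{aligned}$$

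The leading pair-creation term inside strings has cancelled, because $(w-2)\delta_j=4c_j$. We bound the terms in the new basis, using (5) and (6).

- The sum $q\sum\delta_j$ differs from $-NF$ by at most $4\alpha^2|F|N\le16|w-2|UN$.

- The term $q\sum b_j$ costs at most $q\nu(2K-1)$.

- The term $q\mathcal D_{P_I}$ costs at most $4qK\cdot0.068(1+\nu)\le0.564qK$.

- In $q\mathcal D_R$, each site of $I$ has two neighbours, and a set of diameter $\ell$ gives $n\le\ell$. The cost is at most $16\nu^3ZqK\le0.04qK$.

- In $q[Q(P_I)-Q(P)]$, a term pairing a flux link with a flux-free link survives only if it is a multiple of $\theta_{j-2}\theta_{j+1}$ with exactly one of $j-1,j$ in $I$. These terms cost at most $4qK\nu(0.068)^2\le0.02qK$.

- The other terms of $q[Q(P_I)-Q(P)]$ pair two flux links. They cost at most $(3+\nu)qa^2\,|(\frac{w+2}{w-2})^2-1|\,N\le104|w|UN$.

- In $q(\mathcal D_RD_I)$, each flux link gives four terms, again with $n\le\ell$. The cost is at most $16\nu^3Z\cdot1.07|F|N\le1.91ZN$.

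- In the last sum, all factors of a product span link $j$. The cost is at most $2\cdot1.136\,\nu^{-1}(e^{6\nu^2Z}-1)N\le14.69ZN$.

Lemma 1 gives $16.6Z\le46.2\Lambda|w-2|^2U$. By (15), the errors proportional to $N$ therefore total at most $N\operatorname{Im}F$. The column sums of $-i\tilde H$ are then at most

$$-sK+2.764\,qK-q\nu\le-0.38s .$$

The column criterion completes the proof. ∎

The hypotheses simplify when $\operatorname{Re}w\ge-1$ and $|y|\le s^2/44$. Then (14) holds, since $|w\pm2|\ge s$ and $|w^2-4|\ge4s$. Also $|c|\le0.0632\,s/|w+2|$. With $v=s^2/(\operatorname{Re}w+2)^2$,

$$\frac{s^2|w+6|^2}{|w+2|^4}\le\frac{v(25+v)}{(1+v)^2}\le\frac{625}{96}.$$

It follows that

$$\Lambda\le2/|w+6|. \tag{16}$$

**Large rates.** Suppose $s=4\gamma\ge\max(w_0,2)$. At the physical point, (7) holds and $y=x^2\le s^2/128$. By (16), the bracket in (15) is at most $104|w|+109|w-2|\le302s$. On the other hand, $\operatorname{Im}F/U=8w_0s^2/x^2\ge1024s$. Lemma 2 gives (11).

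**All remaining rates.** We now vary the hopping together with the mass, so that it vanishes at the ends of an arc where the damping vanishes. Choose

$$(n,r)=\begin{cases}(2,\ w_0+1),&w_0\ge5/2,\\ (1,\ \sqrt{w_0^2+4}),&w_0<5/2.\end{cases}$$

On the lower half of the disc $|w-w_0|\le r$, set

$$\zeta=\frac{w-w_0}r,\qquad y(w)=y_1(1-\zeta^2)^n,\qquad y_1=\frac{x^2}{(1+16\gamma^2/r^2)^n}.$$

The physical point $w_0-4i\gamma$ lies inside, and $y=x^2$ there. On the diameter $y\ge0$, so $H$ is Hermitian for $p=q=\sqrt y$. On the arc, $1-\zeta^2=2i\zeta s/r$. For real $e$ this gives

$$\operatorname{Im}\frac y{w-e}=\begin{cases}\dfrac{4y_1s^3}{r^4}\Big(1-\dfrac{(w_0-e)^2}{|w-e|^2}\Big),&n=2,\\[2mm] \dfrac{y_1s}{r^2}\Big(1+\dfrac{r^2-(w_0-e)^2}{|w-e|^2}\Big),&n=1.\end{cases} \tag{17}$$

We check (7) on the disc, and (14) and (15) on the open arc.

*The case $n=2$.* Here $\operatorname{Re}w\ge-1$. On the circle, $|s|/|w+2|\le r/(w_0+2)$, so

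$$\alpha\le\frac{2x}{w_0+2}\le\frac1{\sqrt{32}+2}<\frac1{\sqrt{58}}.$$

The maximum principle extends this bound to the disc. Since $|h|\le2|\omega|$, condition (7) follows.

On the arc, $|y|/s^2\le(\sqrt{32}+1)^{-2}<1/44$, so (14) and (16) hold. With $\xi=\operatorname{Re}w+1\ge0$,

$$|w|^2=2w_0\xi+1,\qquad |w-2|^2=(2w_0-4)\xi+9,\qquad |w+6|^2=(2w_0+12)\xi+25 .$$

In particular $|w-2|\le\frac35|w+6|$. Using $|z|\le(|z|^2+16)/8$, we bound the bracket in (15) by

$$104|w|+72|w-2|\le2\,[(22w_0-18)\xi+223].$$

By (17) and $y_1\le w_0^2/128$,

$$\frac{\operatorname{Im}F}U=\frac2{y_1}\big[(w_0^2-4)\xi+w_0^2+5w_0+4\big]\ge256\Big[\Big(1-\frac4{w_0^2}\Big)\xi+1+\frac5{w_0}\Big].$$

For $w_0\le\sqrt{32}$ we have $128(1+5/w_0)>223$. The inequality $128(1-4/w_0^2)\ge22w_0-18$ holds at $w_0=5/2$, where $46.08>37$, and at $w_0=\sqrt{32}$, where $112>106.5$. By concavity it holds in between. This proves (15).

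*The case $n=1$.* On the disc, $\operatorname{Re}(w+2)\ge4w_0/(w_0+2+r)\ge w_0/2$ and $|y|\le2x^2=w_0^4/2048$. Hence $\alpha^2\le w_0^2/512<1/58$ and $2\alpha^2/|\omega|\le w_0/128<1/29$. This is (7).

On the arc, $|w\pm2|\ge w_0/2$ and $|y|\le x^2s$. So $|y|/(s|w\pm2|)\le w_0^3/2048<1/88$. Since $4\le|w-2|+|w+2|$, this gives (14), and then $\Lambda\le1.57/w_0$.

Put $T=|w-2|^2+|w+2|^2=2|w|^2+8$. The bracket in (15) is at most $(13+6+46.2\Lambda)T\le121T/w_0$. By (17), $\operatorname{Im}F/U=w_0T/y_1\ge128T/w_0$. This proves (15).

*The maximum principle.* In both cases take $p=q=\sqrt{y(w)}$ and

$$\Phi(w)=(1-\zeta^2)^L\,\Pi\exp[-it(H-E_0-0.38w)].$$

This function is holomorphic in the half-disc and continuous on its closure. On the diameter, unitarity gives $\|\Phi\|\le\beta^L$.

On the arc, Lemma 2 gives the same bound. Indeed, $|\lambda|^2=|y|/(0.36s)^2$ is constant for $n=2$ and proportional to $1/s$ for $n=1$. The prefactor $(2s/r)^L$ absorbs the resulting divergence in (12).

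Hence $\|\Phi\|\le\beta^L$ at the physical point, where $1-\zeta^2\ge1$ and $s=4\gamma$. This proves (11) with $\Gamma=1.5\gamma$. Here $\beta$ is independent of $\gamma$, because $x^2/4\le y_1\le x^2$.

### 3.3 Late-time entanglement

Return to $p=q=x$, so that $|c|=\alpha\le x/(w_0+2)<0.0654$. Let $\|\phi\|_*$ be the sum of the Schmidt coefficients of $\phi$.

Mirsky's inequality [12] bounds the $\ell^1$ distance between the ordered singular values of two matrices by the trace norm of their difference. The function $-z^2\ln z^2$ is 2-Lipschitz on $[0,1]$. So, for unit vectors,

$$|S(\phi)-S(\phi')|\le2\|\phi-\phi'\|_* . \tag{18}$$

**Proof of statement 1.** Estimate (11) bounds the evolution on the quotient by $\mathbb C\psi$. This gives the spectral claims.

Let $\phi(t)=e^{-it(H-E_0)}\Omega$. The matrix $H$ is symmetric, so $\psi^T\phi(t)=\psi^T\Omega=1$. Hence $\|\phi(t)\|\ge1/\|\psi\|\ge\beta^{-L}$. The distance from $\phi(t)$ to $\mathbb C\psi$ is at most $\|\Pi\phi(t)\|$. The claim now follows from (11), (18) and $\|\cdot\|_*\le2^{L/4}\|\cdot\|$.

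**Proof of statement 2.** Cut the chain at link $j$ into parts $A$ and $B$. Write $C=C_A+C_B+C_\times$, where $C_\times$ contains the sets meeting both parts. By Lemma 1,

$$\|C_\times\|_1\le|c_j|+3Z\le1.05\alpha .$$

The vector $\chi=e^{C_A}e^{C_B}$ is a product, and $\psi=e^{C_\times}\chi$. Each monomial acts as a tensor product of contractions. Therefore $\|\psi\|_*\le e^{1.05\alpha}\|\chi\|$ and $\|\chi\|\le e^{1.05\alpha}\|\psi\|$. The von Neumann entropy is at most the Rényi entropy of order $1/2$, so

$$S_\infty\le2\ln\frac{\|\psi\|_*}{\|\psi\|}\le4.2\alpha. \tag{19}$$

Next, $\psi$ differs from $\chi+c_j\theta_{j-1}\theta_j\chi$ by $O(\alpha^3)\|\chi\|$ in the norm $\|\cdot\|_*$. These two terms are products with opposite parities on each side, so they form a Schmidt decomposition.

We have $\|\theta_i\phi\|^2=\|\phi\|^2-\|\partial_i\phi\|^2$ and $\|\partial_ie^{C_A}\|=O(\alpha)\|e^{C_A}\|$, and likewise for $B$. The smaller Schmidt weight is therefore $\alpha^2+O(\alpha^4)$. Now (18) gives the stated expansion.

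**Proof of statement 3.** Let $A$ have $L_A$ sites. Add a site $-1$ on its left, and let $C+Y$ be the exponent for the longer chain. We show that the entropy changes by $O(\nu^{-L_A/4})$.

*Step 1: $Y$ is localized at the left end.* Give each link its own hopping amplitude. If one amplitude vanishes, the exponent is the sum of the exponents of the two pieces. Every Taylor monomial of $Y_M$ must therefore contain all the links between sites $-1$ and $\max M$.

At fixed $w,h$, Lemma 1 applies for complex $|x|\le|\omega|/8$. The Schwarz lemma gives

$$\sum_{\max M=i}|M||Y_M|=O\big((8\alpha)^{i+1}\big)=O(0.53^i). \tag{20}$$

By (18) and (19), we may replace $Y$ by its part $Y_A$ to the left of the cut, at an entropy cost $O(0.53^{L_A})$.

*Step 2: $e^{Y_A}$ barely changes the state of $B$.* We use a fermionic form of the Helffer–Sjöstrand covariance argument [13]. Normalize $\psi$, and put $V=e^{Y_A^\dagger}e^{Y_A}$. Both $V$ and $V^{-1}$ have norm $O(1)$.

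On the full Fock space, the operators $d_i=e^C\partial_ie^{-C}=\partial_i-(\partial_iC)$ anticommute. Their common kernel is $\mathbb C\psi$. Moreover,

$$\{d_i,d_k^\dagger\}=\delta_{ik}+G_{ik},\qquad G_{ik}=\{\partial_iC,(\partial_kC)^\dagger\}.$$

Only overlapping sets contribute to $G_{ik}$. Using (6) and $\ell\nu^{-\ell/2}<11$, we find

$$\sum_i\nu^{|i-k|/2}\|G_{ik}\|\le2\Big(\max_i\sum_{M\ni i}\ell\,\nu^{\ell/2}|C_M|\Big)^2\le2(2a\sqrt\nu+54Z)^2<\tfrac12 .$$

Let $\mathcal L=\sum d_i^\dagger d_i$ and $\phi=(V-\langle V\rangle)\psi$. Since $\phi\perp\psi$, we can define $v_i=d_i\mathcal L^{-1}\phi$. Then

$$\phi=\sum_id_i^\dagger v_i,\qquad (1+\mathcal L)v_i=[d_i,V]\psi-\sum_kG_{ik}v_k .$$

As $\mathcal L\ge0$, this and (20) give

$$\sum_i\nu^{i/2}\|v_i\|\le2\sum_i\nu^{i/2}\|[d_i,V]\|=O(1).$$

For an even operator $X$ on $B$, (6) gives $\|[d_i,X]\|=O(\nu^{(i-L_A)/2})\|X\|$. Hence

$$\langle VX\rangle-\langle V\rangle\langle X\rangle=\sum_i\langle v_i,[d_i,X]\psi\rangle=O(\nu^{-L_A/2})\|X\| .$$

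The reduced states on $B$ of $\psi$ and $e^{Y_A}\psi$ commute with parity. After normalization they therefore differ by $O(\nu^{-L_A/2})$ in trace norm.

*Step 3: comparison of entropies.* Let $\Delta_k$ be the differences of their ordered eigenvalues. Mirsky's inequality gives $\sum|\Delta_k|=O(\nu^{-L_A/2})$, and (19) gives $\sum|\Delta_k|^{1/2}=O(1)$. The function $-z\ln z$ is Hölder continuous of order $3/4$ on $[0,1]$. By Cauchy–Schwarz, the entropies differ by

$$O\Big(\sum_k|\Delta_k|^{3/4}\Big)=O(\nu^{-L_A/4}).$$

By reflection, the corresponding bound holds at the right end. Summing over the added sites proves statement 3. ∎

**Heavier fermions.** The theorem also holds for every $x\ge1/2$ if $m/g\ge16x^{3/2}$, that is, if $w_0\ge128x^2$.

For flux monitoring, the constant $0.21$ in (13) improves to $0.21/w_0$. Replace the exponent $1/4$ by $1/w_0$ in both $f$ and $\kappa$, so that $\kappa<0.54$. On the imaginary half-axis we then have $-\operatorname{Im}(f\omega)\ge|f\omega|/w_0$ and $-\operatorname{Im}(fh)\ge0.38|fh|$, which suffices.

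For density monitoring, use the disc with $n=1$. On its circle, $|w\pm2|\ge1.9$ and $|y|\le|s|/64$. This gives (14), and it gives (7) by the maximum principle. The bracket in (15) is at most $41T$, while $\operatorname{Im}F/U\ge128T$. The other steps are unchanged.

## 4. Conclusion

For $m/g=1$ and $0<x\le1/2$, no-click monitoring of either local observable drives the $\mathbb Z_2$ gauge theory to an area-law state at every nonzero rate. The size independence observed in [5, 6] at $x=0.5$ therefore persists to arbitrarily large lattices and arbitrarily weak monitoring. The leading saturation value is $\alpha^2(1-\ln\alpha^2)$, with

$$\alpha^2=\frac{x^2}{(8\sqrt x+2)^2+k\gamma^2},$$

where $k=4$ for the flux and $k=16$ for the density. This quantifies the Zeno suppression and the difference between the two observables.

The theorem concerns the late-time state, which at weak monitoring is reached within a time $O(L/\gamma)$. It does not bound the entropy during the transient. Couplings $x>1/2$ at $m/g=1$, including the continuum limit, remain open. So do non-local monitoring, trajectories with clicks, and non-Abelian gauge groups.
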